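\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{mathptmx}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareSymbolFont{rsfscript}{OMS}{rsfs}{m}{n}
\DeclareSymbolFontAlphabet{\mathrsfs}{rsfscript}
\DeclareMathOperator{\dt}{.}
\DeclareMathOperator{\excl}{excl}
\DeclareMathOperator{\dupl}{dupl}
\newcommand{\mA}{\mathrsfs{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fc}{\rightsquigarrow}

\begin{document}

\title{Complete reachability in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deterministic finite automaton is completely reachable if input words can map its state set onto any prescribed non-empty set of states. We show that for an arbitrary automaton with $n$ states and $m$ letters, this property can be decided in time $O(mn)$, which is optimal. The previous bounds were $O(n\log\log n)$ for two letters and $O(mn^2)$ in general.
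\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A complete deterministic finite automaton (DFA) is \emph{completely reachable} if for each non-empty set of states, some input word maps the whole state set onto that set. Bondar and Volkov~\cite{BV16} introduced the notion and asked how hard it is to recognize; related automata were studied by Don~\cite{Don16} in connection with the \v{C}ern\'y conjecture. A characterization via a hierarchy of digraphs was found in~\cite{BV18,BCV23}. For DFAs with $n$ states and two letters, Casas and Volkov \cite[Theorem~2]{CV22} reduced complete reachability to the absence of invariant proper subgroups in the cyclic group $\Z_n$ and derived an algorithm with running time $O(n\log\log n)$. They proposed extending these results to circular automata and to automata in which all letters but one are permutations; Casas~\cite{Casas24} obtained a partial extension of the second kind. For arbitrary DFAs with $n$ states and $m$ letters, Ferens and Szyku\l{}a gave an algorithm with running time $O(mn^3)$~\cite{FS23} and then improved it to $O(mn^2)$~\cite{FS}. To the best of our knowledge, no better bounds have appeared.

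Here we remove both the restriction on the alphabet and the superlinear factor. Our main result, Theorem~\ref{thm:linear}, says that complete reachability of an arbitrary DFA can be decided in time $O(mn)$, that is, in time linear in the size of the transition table. If the answer is negative, all unreachable sets of maximum size are found within the same time. The bound is optimal for every $m\ge2$. On the way, we extend the subgroup criterion of~\cite{CV22} to all DFAs whose permutation letters generate a transitive group (Theorem~\ref{thm:transitive}); this covers both classes proposed in~\cite{CV22}. We also show that the finest block system of a transitive permutation group joining given points can be computed in linear time (Proposition~\ref{prop:blocks}).

The proofs of these results are self-contained. They use graph search and the notions of an orbit and a block of a permutation group.

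\section{Preliminaries}
\label{sec:background}

We follow the notation of~\cite{CV22}. Throughout, $\mA=\langle Q,\Sigma\rangle$ is a DFA with $n=|Q|\ge2$ states and $m=|\Sigma|\ge1$ letters. The result of applying a word $w\in\Sigma^*$ to a state $q$ is denoted by $q\dt w$, and for $X\subseteq Q$ we put
\[
X\dt w=\{q\dt w\mid q\in X\},\qquad Xw^{-1}=\{q\in Q\mid q\dt w\in X\}.
\]
The set $X$ is \emph{$w$-invariant} if $X\dt w\subseteq X$. A non-empty subset of $Q$ is \emph{reachable} if it has the form $Q\dt w$, and \emph{unreachable} otherwise.

The \emph{excluded set} $\excl(w)$ consists of the states with no preimage under $w$, and the \emph{duplicate set} $\dupl(w)$ consists of the states with at least two preimages. These sets are disjoint, and if one of them is empty, so is the other. The \emph{defect} of $w$ is $|\excl(w)|$. Letters of defect~0 are \emph{permutation letters}, and all other letters are \emph{singular}. We denote by $G$ the group of permutations of $Q$ generated by the permutation letters; it is trivial if there are none. Since $G$ is finite, each of its elements is induced by a word.

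We identify partitions with equivalence relations. A partition of a set on which a group acts is \emph{invariant} if the group permutes its classes. When the action is transitive, invariant partitions are called \emph{block systems}, and their classes are called \emph{blocks}. We include the partition into singletons and the partition with one class. All blocks of a system have the same size.

Running times refer to the usual unit-cost random access machine with words of logarithmic length. A DFA is given by its transition table, and a permutation by its table of values.

We need one reduction. It rests on a known observation; cf.\ \cite[Proposition~3]{Hoffmann}.

\begin{lemma}
\label{lem:orbits}
The set $Q\setminus\{q\}$ is reachable if and only if the $G$-orbit of $q$ contains the excluded state of a letter of defect~$1$.
\end{lemma}

\begin{proof}
If $\excl(w)=\{q\}$, write $w=uav$ where $a$ is singular and $v$ consists of permutation letters. Then $\varnothing\ne\excl(a)\dt v\subseteq\excl(w)$, so $a$ has defect~1 and $v$ sends its excluded state to~$q$. Conversely, if $a$ and $v$ have these properties, then $\excl(av)=\{q\}$.
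\end{proof}

Let $r$ be the number of orbits of $G$ on $Q$. If $r>m$, Lemma~\ref{lem:orbits} shows that $\mA$ is not completely reachable and describes its largest unreachable sets. Thus, our algorithm will only have to handle the case $r\le m$.

\section{Closed sets and a criterion}
\label{sec:closed}

Call a set $X\subseteq Q$ \emph{closed} if for every word $w$, the inclusion $\excl(w)\subseteq X$ implies $\dupl(w)\subseteq X$. The set $Q$ is closed, and intersections of closed sets are closed. We denote by $s$ the least size of a non-empty closed set.

\begin{lemma}
\label{lem:preimage}
Let $X\subseteq Q$ and $w\in\Sigma^*$ be such that $\excl(w)\subseteq X$.
\begin{enumerate}[\upshape(a)]
\item The word $w$ maps $Q\setminus Xw^{-1}$ onto $Q\setminus X$. We have $|Xw^{-1}|\le|X|$, with equality if and only if $\dupl(w)\subseteq X$.
\item If $X$ is closed, then $Xw^{-1}$ is a closed set of the same size.
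\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $Q\setminus Xw^{-1}$ is the preimage of $Q\setminus X$. Each state in $Q\setminus X$ has at least one preimage, and each has exactly one if and only if $\dupl(w)\subseteq X$.

(b) The sizes agree by (a). Suppose that $\excl(u)\subseteq Xw^{-1}$. Then $Q\dt u\supseteq Q\setminus Xw^{-1}$, whence $Q\dt uw\supseteq Q\setminus X$ by (a). As $X$ is closed, we get $\dupl(u)\dt w\subseteq\dupl(uw)\subseteq X$, that is, $\dupl(u)\subseteq Xw^{-1}$.
\end{proof}

A non-empty family $\cF$ of pairwise disjoint non-empty subsets of $Q$, all of the same size, is said to be \emph{stable} if $Xa^{-1}\in\cF$ whenever $X\in\cF$, $a\in\Sigma$, and $\excl(a)\subseteq X$. The complements of the proper subsets that occur in stable families are precisely the \emph{witnesses} of Ferens and Szyku\l{}a. The next two propositions recast their results from \cite[Sect.~3]{FS} in terms of closed sets; we include the short proofs.

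\begin{proposition}
\label{prop:closed}
Every subset of $Q$ with more than $n-s$ elements is reachable. If $s<n$, a subset with $n-s$ elements is unreachable if and only if its complement is closed. In particular, $\mA$ is completely reachable if and only if $s=n$.
\end{proposition}

\begin{proof}
A non-empty closed set $X$ cannot be equal to $\excl(w)$ because $\dupl(w)$ would then be non-empty, contained in $X$, and disjoint from $X$. Hence $Q\setminus X$ is not the image of any word.

It remains to show that $Q\setminus X$ is reachable whenever $|X|\le s$ and $X$ is either empty or not closed. We induct on $|X|$, the case $X=\varnothing$ being trivial. If $X$ is not closed, choose $w$ with $\excl(w)\subseteq X$ and $\dupl(w)\nsubseteq X$. By Lemma~\ref{lem:preimage}(a), $|Xw^{-1}|<|X|\le s$, so $Xw^{-1}$ is either empty or not closed. Thus $Q\setminus Xw^{-1}$ is reachable, and $w$ maps it onto $Q\setminus X$.
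\end{proof}

\begin{proposition}
\label{prop:stable}
All members of a stable family are closed, and the closed sets of size $s$ form a stable family. Hence $\mA$ is completely reachable if and only if $\{Q\}$ is its only stable family.
\end{proposition}

\begin{proof}
Let $\cF$ be stable. By Lemma~\ref{lem:preimage}(a), the first claim follows once we show that $X\in\cF$ and $\excl(w)\subseteq X$ imply $Xw^{-1}\in\cF$. We induct on the length of $w$; for the empty word there is nothing to prove. Let $w=ua$ with $a\in\Sigma$. Since $\excl(a)\subseteq\excl(w)\subseteq X$, the set $Y=Xa^{-1}$ lies in $\cF$. From $|Y|=|X|$ we get $\dupl(a)\subseteq X$. If $p\notin Y$, then $p\dt a\notin X$, so $p\dt a$ lies in $Q\dt ua$ and has $p$ as its only preimage under $a$. Hence $p\in Q\dt u$. We see that $\excl(u)\subseteq Y$, and $Xw^{-1}=Yu^{-1}\in\cF$ by the induction assumption.

Distinct closed sets of size $s$ are disjoint since their intersection is closed. They form a stable family by Lemma~\ref{lem:preimage}(b). The last claim now follows from Proposition~\ref{prop:closed}.
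\end{proof}

When $G$ is transitive, Proposition~\ref{prop:stable} quickly yields a criterion in the spirit of~\cite{CV22}. Extending the terminology of that paper, we call $\mA$ \emph{standardized} if every singular letter $a$ sends some state of $\excl(a)$ into $\dupl(a)$. For transitive $G$ this can always be arranged: choose $g\in G$ that sends a state of $\excl(a)$ into $\dupl(a)a^{-1}$ and replace $a$ with a letter acting as $ga$. This changes neither the excluded and duplicate sets of the letter nor the set of transformations induced by words.

\begin{theorem}
\label{thm:transitive}
Let $\mA$ be a standardized DFA whose permutation letters generate a transitive group $G$. Then $\mA$ is completely reachable if and only if for every block system $\pi\ne\{Q\}$ of $G$, there are a singular letter $a$ and a block $B\in\pi$ such that $\excl(a)\subseteq B$ and $B$ is not $a$-invariant.
\end{theorem}

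\begin{proof}
Permutation letters have empty excluded sets. Hence $G$ permutes the members of any stable family, and by transitivity, the family is a block system. In view of Proposition~\ref{prop:stable}, it suffices to verify that for a block system $\pi$, a singular letter $a$, and a block $B\in\pi$ containing $\excl(a)$, we have $Ba^{-1}\in\pi$ if and only if $B\dt a\subseteq B$.

If $B\dt a\subseteq B$, then $B\subseteq Ba^{-1}$, and Lemma~\ref{lem:preimage}(a) gives $Ba^{-1}=B$. Conversely, if $Ba^{-1}\in\pi$, then $|Ba^{-1}|=|B|$, whence $\dupl(a)\subseteq B$. A state $e\in\excl(a)$ with $e\dt a\in\dupl(a)$ then lies in both blocks $B$ and $Ba^{-1}$. So these blocks coincide, and $B\dt a\subseteq B$.
\end{proof}

Together with Lemma~\ref{lem:orbits}, this gives the following.

\begin{corollary}
\label{cor:almostgroup}
A DFA with exactly one singular letter $a$ is completely reachable if and only if $a$ has defect~$1$, the group $G$ is transitive, and after standardization, no block $B\ne Q$ containing the excluded state of $a$ is $a$-invariant.
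\end{corollary}

Casas~\cite{Casas24} proved that this condition is necessary, and that it is sufficient provided that the kernels of the actions of $G$ on certain block systems are transitive on the blocks. Corollary~\ref{cor:almostgroup} shows that the proviso can be dropped.

Theorem~\ref{thm:transitive} also covers all \emph{circular} DFAs, that is, those in which $Q=\Z_n$ and some letter $b$ acts as $q\mapsto q+1$. Here the block systems are those partitions into the cosets of a subgroup of $\Z_n$ that are preserved by all permutation letters. If $\Sigma=\{a,b\}$ and $\excl(a)=\{0\}$, the blocks containing $0$ are the subgroups of $\Z_n$, and we recover the criterion of \cite[Theorem~2]{CV22}.

We return to arbitrary DFAs. To find the smallest closed sets, we will use the following relation. A state $p$ \emph{forces} a state $q$, in symbols $p\fc q$, if every closed set containing $p$ contains $q$. This relation is reflexive and transitive.

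\begin{lemma}
\label{lem:forcing}
Let $p,q,x,y\in Q$, $g\in G$, and $a\in\Sigma$.
\begin{enumerate}[\upshape(a)]
\item If $p\fc q$, then $p\dt g\fc q\dt g$.
\item If $p\fc p\dt g$, then $p\dt g\fc p$.
\item If $p$ forces every state in $\excl(a)$, $x\dt a\in\dupl(a)$, and $x\fc y$, then $p\fc y\dt a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If a closed set $X$ contains $p\dt g$, then $Xg^{-1}$ is closed by Lemma~\ref{lem:preimage}(b) and contains $p$. Hence it contains $q$, that is, $q\dt g\in X$.

(b) By (a), we have $p\dt g\fc p\dt g^2\fc p\dt g^3\fc\cdots$, and this sequence reaches $p$.

(c) A closed set $X$ containing $p$ contains $\excl(a)$ and hence $\dupl(a)$. Thus $x\in Xa^{-1}$. Since $Xa^{-1}$ is closed by Lemma~\ref{lem:preimage}(b), we get $y\in Xa^{-1}$.
\end{proof}

\section{Block systems of a transitive group}
\label{sec:blocks}

We will repeatedly need the finest invariant partition in which two given points share a class. Atkinson's classical algorithm~\cite{Atkinson} solves this problem, and with a union--find structure it runs in time that is linear up to an inverse Ackermann factor~\cite{AHT}. To avoid this factor, we work in rounds of contraction, as in Bor\r{u}vka's spanning tree algorithm. The point is that transitivity makes the lower bound on the class sizes double in every round.

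\begin{proposition}
\label{prop:blocks}
Given $t$ permutations that generate a transitive group on a $k$-element set $\Omega$ and a list $E$ of pairs of points, one can compute the least invariant equivalence $\theta$ containing $E$ in time $O((t+1)k+|E|)$.
\end{proposition}

\begin{proof}
We add the inverses of the given permutations to the list of generators. For a partition $\sigma$ of $\Omega$ and a generator $b$, let $\Gamma_b(\sigma)$ be the bipartite graph whose left and right parts are copies of the set of $\sigma$-classes, with a left vertex $X$ adjacent to a right vertex $Y$ if and only if $X\dt b\cap Y\ne\varnothing$. This graph has no isolated vertices. Since $b$ permutes both the points and the $\theta$-classes, the following holds whenever $\sigma\subseteq\theta$.
\begin{enumerate}[(i)]
\item If a left vertex $X$ is adjacent to $Y$, then $b$ maps the $\theta$-class containing $X$ onto the $\theta$-class containing $Y$. Hence all left vertices of a connected component lie in one $\theta$-class.
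\item If $X$ is the only left vertex in its component, then $X\dt b$ is the union of the right vertices of this component.
\end{enumerate}

We construct partitions $\sigma_0\subseteq\sigma_1\subseteq\dots\subseteq\theta$ such that $E\subseteq\sigma_0$ and every class of $\sigma_i$ has at least $2^i$ points. The classes of $\sigma_i$ are represented by consecutive integers. For each generator $b$ we store only a spanning forest $F_b$ of $\Gamma_b(\sigma_i)$; it has the same components as $\Gamma_b(\sigma_i)$ and fewer than $2k/2^i$ edges. The classes of $\sigma_0$ are the components of the graph $(\Omega,E)$. They and the initial forests are found in time $O((t+1)k+|E|)$.

In round $i$ we assign partners to some classes of $\sigma_i$, where a \emph{partner} of $X$ is a $\sigma_i$-class $X'\ne X$ that lies in the same $\theta$-class as $X$. This is done in two stages.

\emph{Stage 1.} In each component of each forest $F_b$ that has at least two left vertices, we give every left vertex another one as its partner, unless it already has a partner. This is legitimate by (i). If no such component exists, then by (ii), for each $b$, the sets $X\dt b$ with $X\in\sigma_i$ are disjoint non-empty unions of classes. There are as many of these sets as there are classes, so each is a single class. Thus $\sigma_i$ is invariant, whence $\sigma_i=\theta$, and we stop.

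\emph{Stage 2.} We process once each class $X$ that has a partner $X'$, including the classes that obtain partners during this stage. For each generator $b$, we check whether the component of the left vertex $X$ in $F_b$ is a single edge whose right end $Y$ has no partner yet. If so, we choose any neighbor $Y'$ of the left vertex $X'$ in $F_b$ as the partner of $Y$. By (i), $Y$ and $Y'$ lie in one $\theta$-class, and $Y'\ne Y$ because $X$ is the only neighbor of $Y$.

\smallskip

\noindent\textbf{Claim}: \emph{after Stage 2, every class with fewer than $2^{i+1}$ points has a partner.}

Suppose that $X$ has fewer than $2^{i+1}$ points and no partner, and let $b$ be a generator. By Stage~1 and (ii), $X\dt b$ is a union of classes. Each class has at least $2^i$ points, so $X\dt b$ is a single class $Y$. Then $Y\dt b^{-1}=X$, and the component of the left vertex $Y$ in $F_{b^{-1}}$ is the single edge joining it to $X$. If $Y$ had a partner, Stage~2 would have given one to $X$. Thus $Y$ also has fewer than $2^{i+1}$ points and no partner. We see that the union of all such classes is invariant under all generators. By transitivity, it equals $\Omega$. This is a contradiction since Stage~1 has assigned at least one partner, and the claim is proved.

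\smallskip

We obtain $\sigma_{i+1}$ by uniting the classes in each component of the graph that joins classes to their partners. Then $\sigma_{i+1}\subseteq\theta$, and by the claim, all classes of $\sigma_{i+1}$ have at least $2^{i+1}$ points. The graph $\Gamma_b(\sigma_{i+1})$ arises from $\Gamma_b(\sigma_i)$ by identifying vertices. The same identification turns $F_b$ into a subgraph with the same components as $\Gamma_b(\sigma_{i+1})$, and we take a spanning forest of this subgraph as the new $F_b$.

Round $i$ occurs only if $2^i\le k$. It consists of searches in graphs of total size $O((t+1)k/2^i)$, so all rounds together take time $O((t+1)k)$. Finally, we find the $\theta$-class of each point by composing the maps from $\sigma_i$-classes to $\sigma_{i+1}$-classes, starting from the last round. This takes time $O(\sum_i k/2^i)=O(k)$.
\end{proof}

We also have to join points from different orbits.

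\begin{corollary}
\label{cor:blocks}
Let a group generated by $t$ given permutations act on a $k$-element set $\Omega=\Omega_1\cup\Omega_2$, where $\Omega_1$ and $\Omega_2$ are the orbits, possibly equal, of given points $x_1\ne x_2$. The least invariant equivalence $\theta$ containing $(x_1,x_2)$ can be computed in time $O((t+1)k)$. The group permutes the $\theta$-classes transitively, and their number is at most $\min\{k/2,|\Omega_1|,|\Omega_2|\}$.
\end{corollary}

\begin{proof}
Every $\theta$-class is an image of the class containing $x_1$ and $x_2$. Hence it has at least two points and meets both orbits, which proves the last sentence.

If $\Omega_1=\Omega_2$, we apply Proposition~\ref{prop:blocks} directly. Otherwise, define $f\colon\Omega\to\Omega_1$ as follows. On $\Omega_1$, the map $f$ is the identity. Put $f(x_2)=x_1$, search through $\Omega_2$ from $x_2$, and put $f(y\dt b)=f(y)\dt b$ when the point $y\dt b$ is first discovered from $y$ via a generator $b$. Then $(y,f(y))\in\theta$ for all $y$, and so $\theta$ contains all pairs $(f(y)\dt b,f(y\dt b))$ where $y\in\Omega$ and $b$ is a generator. Using Proposition~\ref{prop:blocks}, compute the least invariant equivalence $\theta_1$ on $\Omega_1$ containing these $tk$ pairs. The equivalence
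\[
\theta'=\{(y,z)\in\Omega\times\Omega\mid (f(y),f(z))\in\theta_1\}
\]
contains $(x_1,x_2)$ and is contained in $\theta$. It is invariant, since $(y,z)\in\theta'$ implies
\[
f(y\dt b)\mathrel{\theta_1}f(y)\dt b\mathrel{\theta_1}f(z)\dt b\mathrel{\theta_1}f(z\dt b)
\]
for each generator $b$. Hence $\theta'=\theta$.
\end{proof}

\section{Partition sequences for arbitrary DFAs}
\label{sec:construction}

We now build a sequence of increasingly coarse partitions of $Q$ whose classes consist of states that force each other. A singular letter is used only after its excluded set has come to lie within one class. The same principle underlies the digraphs of~\cite{BV18,BCV23} and Allamigeon's algorithm for terminal components of directed hypergraphs~\cite{Allamigeon}. What makes our construction fast is that it never examines words: for each singular letter, it inspects the image of just one class.

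If $\pi$ is a $G$-invariant partition of $Q$, we write $[q]$ for the class of a state $q$ and call the orbits of $G$ on the set of classes \emph{bundles}. A \emph{configuration} is a triple $(\pi,\cL,\rho)$ such that:
\begin{enumerate}
\item[(C1)] $\pi$ is a $G$-invariant partition of $Q$, and any two states in the same class force each other;
\item[(C2)] $\cL$ is a union of bundles; these bundles, their classes, and the states in these classes are called \emph{live};
\item[(C3)] $\rho\colon Q\to Q$ assigns to each state $q$ a live state $\rho(q)$ with $q\fc\rho(q)$.
\end{enumerate}
In the \emph{initial} configuration, all classes are singletons, all of them are live, and $\rho$ is the identity map.

For each singular letter $a$, fix once and for all a state $e_a\in\excl(a)$ and a state $x_a$ with $x_a\dt a\in\dupl(a)$. Given a configuration, put
\[
C_a=[e_a],\qquad R_a=[\rho(x_a)].
\]
The letter $a$ is \emph{active} if $C_a$ is live and contains $\excl(a)$. An \emph{escape} is a pair $(a,q)$ in which $a$ is active and $q\in (R_a\dt a)\setminus C_a$.

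\begin{proposition}
\label{prop:terminal}
In a configuration without escapes, the live classes of least size are precisely the closed sets of size $s$.
\end{proposition}

\begin{proof}
Let $\cF$ be the family of live classes of least size; it is non-empty by (C3). We verify that $\cF$ is stable. Take $X\in\cF$ and a letter $a$ with $\excl(a)\subseteq X$. If $a$ is a permutation letter, then $Xa^{-1}\in\cF$ by (C2). If $a$ is singular, then $X=C_a$ and $a$ is active. As there are no escapes, $R_a\subseteq Xa^{-1}$. The class $R_a$ is live, so the choice of $X$ and Lemma~\ref{lem:preimage}(a) give
\[
|X|\le|R_a|\le|Xa^{-1}|\le|X|.
\]
Hence $Xa^{-1}=R_a\in\cF$.

By Proposition~\ref{prop:stable}, the members of $\cF$ are closed, so every live class has at least $s$ states. Now let $Y$ be any closed set of size $s$ and let $q\in Y$. By (C3) and (C1), $Y$ contains the live class $[\rho(q)]$. Therefore $Y=[\rho(q)]\in\cF$, and the members of $\cF$ have size $s$.
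\end{proof}

Suppose that a configuration has an escape $(a,q)$. Put $p=e_a$ and write $q=y\dt a$ with $y\in R_a$. The state $p$ forces every state in $\excl(a)$, and $x_a\fc\rho(x_a)\fc y$. Thus Lemma~\ref{lem:forcing}(c) and (C3) yield
\begin{equation}
\label{eq:escape}
p\fc q\fc\rho(q).
\end{equation}
Let $\cB$ be the bundle of the class $[p]$; it is live. We perform one of two \emph{steps}, according to the position of $\rho(q)$.

\smallskip

\noindent\textbf{Merge}, if $[\rho(q)]\in\cB$. Replace $\pi$ with the least $G$-invariant equivalence containing $\pi$ and $(p,q)$. A new class is live if it contains an old live class. The map $\rho$ stays the same.

\smallskip

\noindent\textbf{Retirement}, if $[\rho(q)]\notin\cB$. For each $X\in\cB$, choose $g_X\in G$ with $X=[p]\dt g_X$ and put $f(X)=\rho(q)\dt g_X$. Remove $\cB$ from $\cL$. For each state $z$ such that $\rho(z)$ lies in a class $X\in\cB$, replace $\rho(z)$ with $f(X)$. The partition stays the same.

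\begin{lemma}
\label{lem:step}
Each step produces a configuration.
\end{lemma}

\begin{proof}
In a merge, $\rho(q)\in[p\dt g]$ for some $g\in G$. By \eqref{eq:escape} and (C1), we have $p\fc q\fc p\dt g$, and Lemma~\ref{lem:forcing}(b) gives $p\dt g\fc p$. So $p$ and $q$ force each other. Mutual forcing is a $G$-invariant equivalence by Lemma~\ref{lem:forcing}(a). As it contains $\pi$ and $(p,q)$, it contains the new partition, and (C1) holds. Conditions (C2) and (C3) persist because the old set of live states is $G$-invariant and all its states remain live.

In a retirement, only (C3) needs checking. The class of $f(X)$ belongs to the bundle of $[\rho(q)]$, which is live and differs from $\cB$. Hence $f(X)$ remains live. Every state in $X$ forces $p\dt g_X$ by (C1), and $p\dt g_X\fc f(X)$ by \eqref{eq:escape} and Lemma~\ref{lem:forcing}(a). Thus $\rho(z)\in X$ implies $z\fc f(X)$.
\end{proof}

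Define the \emph{weight} of a retirement as $|\cB|$, and the \emph{weight} of a merge as the number of classes in the union of the bundles of $[p]$ and $[q]$ before the step. Recall that $r$ is the number of orbits of $G$ on $Q$.

\begin{lemma}
\label{lem:count}
Any sequence of steps that starts at the initial configuration has at most $r-1$ retirements and at most $\min\{n-1,\,r(1+\log_2n)\}$ merges. The total weight of its steps is at most $3n$.
\end{lemma}

\begin{proof}
A merge affects only the bundles of the distinct classes $[p]$ and $[q]$. Apply Corollary~\ref{cor:blocks} to the action of $G$ on the union of these bundles. It shows that a merge of weight $k$ replaces them with a single bundle, which has at most $k/2$ classes and is no larger than either of them. So the number of classes drops by at least $k/2\ge1$. Hence there are at most $n-1$ merges, of total weight at most $2n$.

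Consider also the sum of the numbers $1+\log_2|\cB'|$ over all bundles $\cB'$. It is positive and initially does not exceed $r(1+\log_2n)$. A retirement does not change it. A merge decreases it by at least~1, as it either at least halves one bundle or replaces two bundles with one that is no larger than either. This gives the second bound on the number of merges.

Since $\cB$ is live and the new bundle is no larger than $\cB$, a merge increases neither the number of live bundles nor the number of live classes. A retirement decreases the former number by~1 and the latter by its weight. These numbers start at $r$ and $n$, respectively, and remain positive. So there are at most $r-1$ retirements, of total weight at most $n$.
\end{proof}

Thus, however the escapes are chosen, we arrive at a configuration to which Proposition~\ref{prop:terminal} applies.

For an illustration, consider the following DFA with six states and four letters:
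\[
\begin{array}{c|cccccc}
q&1&2&3&4&5&6\\
\hline
q\dt a&5&5&5&4&2&6\\
q\dt b&2&3&4&1&6&5\\
q\dt c&1&2&3&4&1&6\\
q\dt d&5&2&3&4&5&6
\end{array}
\]
The group $G$ is generated by $b$ and has the orbits $\{1,2,3,4\}$ and $\{5,6\}$. Take $e_a=x_a=e_d=x_d=1$ and $e_c=x_c=5$. Initially $a$ is inactive since $\excl(a)=\{1,3\}$. The escape $(c,1)$ retires the classes $\{5\}$ and $\{6\}$, and we may set $\rho(5)=1$, $\rho(6)=2$. Then the escape $(d,5)$ causes a merge that produces the live classes $\{1,3,5\}$ and $\{2,4,6\}$. The letters $c$ and $d$ give no further escapes, so if $a$ were absent, these two sets would be the largest unreachable ones. However, $a$ has now become active, and $5\dt a=2$ gives the escape $(a,2)$. The resulting merge produces the partition $\{Q\}$, and the DFA is completely reachable.

For a standardized binary DFA on $\Z_n$ as in~\cite{CV22}, one can take $e_a=x_a=0$. There are no retirements, and each merge enlarges the subgroup $[0]$ by adjoining the image of one of its elements under $a$. A similar chain of subgroups was used by Zhu~\cite{Zhu24}.

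\section{A linear-time algorithm}
\label{sec:algorithm}

We are ready for the main result.

\begin{theorem}
\label{thm:linear}
There is a deterministic algorithm that, given a DFA with $n$ states and $m$ letters, decides in time $O(mn)$ whether the DFA is completely reachable. If it is not, the algorithm lists, within the same time, the complements of all unreachable sets of maximum size.
\end{theorem}

\begin{proof}
In time $O(mn)$ we compute the characteristic vectors of the excluded sets of all letters, the states $e_a$ and $x_a$, and the orbits of $G$. If $r>m$, Lemma~\ref{lem:orbits} gives the required output. So assume that $r\le m$.

Starting from the initial configuration, we perform steps until no escape remains. By Lemma~\ref{lem:step} and Propositions~\ref{prop:closed} and~\ref{prop:terminal}, the DFA is completely reachable if and only if the final partition is $\{Q\}$, and otherwise the live classes of least size are the sets to be listed. It remains to carry out the steps in total time $O(mn)$. We use the bounds of Lemma~\ref{lem:count} throughout.

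\smallskip

\emph{Data.} We maintain the following.
\begin{enumerate}
\item[(D1)] For each class, its size, a linked list of its states, a flag telling whether it is live, and a rooted tree on its states. The root serves as the \emph{name} of the class. When two classes are united, the root of the smaller one becomes a child of the other root. The trees thus have depth at most $\log_2n$, and the name of $[q]$ can be found from $q$ in time $O(\log n)$.
\item[(D2)] The table of $\rho$ and the table of the action of the permutation letters on the names of classes.
\item[(D3)] For each singular letter $a$, the names of $C_a$ and $R_a$, the characteristic vector of $C_a$, and the counter $|\excl(a)\setminus C_a|$.
\item[(D4)] For each singular letter $a$ and each class $X$, a linked list $\Lambda_a(X)$ of states from $X$ that includes every $y\in X$ with $y\dt a\notin C_a$.
\end{enumerate}
Lists have pointers to both ends, so they can be concatenated in constant time. Initially $\Lambda_a(\{y\})$ consists of $y$. The initialization takes time $O(mn)$.

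\smallskip

\emph{Searching for an escape.} We go through the singular letters. By (D1) and (D3), we can tell in constant time whether a letter $a$ is active. If it is, we inspect the first state $y$ of $\Lambda_a(R_a)$. If $y\dt a\notin C_a$, we have found the escape $(a,y\dt a)$. Otherwise we delete $y$ from the list and repeat. Whenever the list is empty, the letter $a$ gives no escape, and we pass to the next letter.

The set $C_a$ can only grow, so a deleted state never has to be put back. Therefore, there are at most $n$ deletions for each letter during the whole run. Apart from deletions, a search takes time $O(m)$, and there are fewer than $2n$ searches. The total is $O(mn)$.

\smallskip

\emph{Choosing the step.} Given an escape $(a,q)$, we find the names of $[q]$ and $[\rho(q)]$ in the trees (D1). These are the only queries to the trees. As there are $O(r\log n)$ steps, the queries take total time $O(r\log^2n)$, which is $O(mn)$ because $r\le m$. We then list the bundle $\cB$ by a graph search from $C_a$ in the table (D2) and check whether it contains $[\rho(q)]$. For a step of weight $k$, this takes time $O(mk)$, including the time to erase the marks made by the search. The total is again $O(mn)$.

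\smallskip

\emph{Retirements.} We compute $f$ by another search through $\cB$, putting $f(C_a)=\rho(q)$, and $f(X\dt b)=f(X)\dt b$ when the class $X\dt b$ is first discovered from $X$ via a permutation letter~$b$. This takes time $O(mk)$ for a retirement of weight $k$. Going through the lists of states, we tabulate the name of the class of every state in time $O(n)$. With this table, we update $\rho$, the flags, and the names of the classes $R_c$ for all singular letters $c$ in time $O(n+m)$. There are fewer than $r\le\min\{m,n\}$ retirements, so they take total time $O(mn)$.

\smallskip

\emph{Merges.} For a merge of weight $k$, we list and number the $k$ classes in the bundles of $C_a$ and $[q]$. By Corollary~\ref{cor:blocks}, we find in time $O(mk)$ which of them are to be united. We then unite them two at a time. To unite classes $X$ and $Y$, we do the following for each singular letter $c$:
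\begin{itemize}
\item concatenate $\Lambda_c(X)$ and $\Lambda_c(Y)$;
\item if $C_c$ is one of $X$ and $Y$, go through the states of the other class, adding them to the characteristic vector of $C_c$ and updating the counter;
\item update the names of $C_c$ and $R_c$ if they are affected.
\end{itemize}
After that we link the two trees, add the sizes, and concatenate the lists of states. One union takes time $O(m)$, plus constant time for each addition of a state to one of the sets $C_c$. During the whole run there are at most $n-1$ unions and at most $mn$ such additions, so all unions take time $O(mn)$.

Once the unions of a merge are done, we know the name of the new class containing each of the $k$ old ones. We mark the new classes as live and update their entries in the table (D2) in time $O(mk)$. No other entry changes, since the other bundles are unaffected. As the weights sum to $O(n)$, all merges take time $O(mn)$.
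\end{proof}

For $m=2$, the running time is $O(n)$. The bound of Theorem~\ref{thm:linear} cannot be improved for any $m\ge2$, even with the help of randomization.

\begin{proposition}
\label{prop:lower}
For all $m,n\ge2$, there is a DFA with $n$ states and $m$ letters on which every deterministic algorithm deciding complete reachability reads at least $(m-1)n$ entries of the transition table. A randomized algorithm with error probability at most $1/3$ reads at least $(m-1)n/3$ of its entries in expectation.
\end{proposition}

\begin{proof}
Let $Q=\Z_n$, let one letter act as $q\mapsto q+1$, and let the other $m-1$ letters act as the identity. This DFA is not completely reachable. Take any of the identity letters $a$ and any state $q$, and change the single entry $q\dt a$ to $q+1$. Then $\excl(a)=\{q\}$ and $\dupl(a)=\{q+1\}$, so $q\fc q+1$. By Lemma~\ref{lem:forcing}(a), all states force each other, whence $s=n$ and the new DFA is completely reachable. An algorithm behaves identically on the two DFAs until it reads the changed entry. Thus, on the original DFA, each of these $(m-1)n$ entries must be read with certainty by a deterministic algorithm, and with probability at least $1/3$ by a randomized one.
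\end{proof}

\section{Conclusion}

We have shown that deciding complete reachability has time complexity $\Theta(mn)$ for every number $m\ge2$ of letters, with no assumption on the DFA. When the permutation letters generate a transitive group, the subgroup criterion of Casas and Volkov remains valid in the form of Theorem~\ref{thm:transitive}, with blocks in place of subgroups.

Our algorithm establishes that sets are reachable without producing words that reach them, and it gives no new bound on the length of such words. Ferens and Szyku\l{}a~\cite{FS23} proved that in a completely reachable DFA, every $k$-element set is reached by a word of length at most $2n(n-k)$, while Zhu~\cite{Zhu24} showed that the bound $n(n-k)$ suggested by Don~\cite{Don16} can fail. It would be interesting to know whether, after preprocessing in time $O(mn)$, a word reaching a given $k$-element set can be found in time $O(n(n-k))$.

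\end{document}
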